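\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\st}{\mathbf{St}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
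\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Polynomial functors on hermitian objects as modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djament and Vespa classified the weakly polynomial functors of degree $n$ on a category of hermitian objects modulo those of degree $n-1$. We describe the whole category of polynomial objects of degree at most $n$, with values in any Grothendieck category. Over an arbitrary ring with involution, evaluation in hyperbolic rank $n$ identifies it with the category of modules over an explicit ring, and this rank is optimal. Over a general additive category with duality it is a limit of such module categories, and need not be a module category itself. We also determine how many consecutive degrees the equivalence of Djament and Vespa can accommodate.
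\end{abstract}

\noindent{\em Keywords}: polynomial functors; hermitian objects; quotient categories; Morita equivalence; Passi rings.

\smallskip
\noindent{\em MSC 2020}: 18A25, 18E10, 18E35, 11E39, 16D90.

\section*{Introduction}

Polynomial functors on the free modules of finite rank over a ring $k$, in the sense of Eilenberg and Mac Lane \cite{EML}, have two classical descriptions (see \cite{Pir}). Those of degree at most $n$, taken modulo lower degree, are modules over a wreath product. Without any quotient, they are modules over the Passi ring $\Z[\Mat_N(k)]/\mathfrak a^{n+1}$ for any $N\geq n$, where $\mathfrak a$ is the augmentation ideal of the \emph{additive} group of matrices.

In \cite{DV}, Djament and Vespa define categories $\Pol_n(\Hh(\A),\B)$ of polynomial objects whose source is the category of hermitian objects of a small additive category with duality $\A$, and whose target $\B$ is a Grothendieck category. Their principal example of a source is the category $\mathbf S(\ab)$ of free abelian groups of finite rank and monomorphisms with a chosen splitting. Their main theorem is the analogue of the first description: the forgetful functor $\Hh(\A)\to\A$ induces an equivalence
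\begin{equation}\label{eq-dv}
\Pol_n(\A,\B)/\Pol_{n-1}(\A,\B)\simeq\Pol_n(\Hh(\A),\B)/\Pol_{n-1}(\Hh(\A),\B).
\end{equation}
It does not say how these quotients are glued together. The gluing is not the same as over $\A$, as the trace $W\otimes W^\vee\to\Z$ on $\mathbf S(\ab)$ already shows.

Several later works bear on this question. Djament proves finiteness properties of polynomial objects and of the section functor in \cite{D2}, and a comparison of derived categories involving degenerate hermitian objects in \cite{D3}. The algebraic representations of the infinite classical groups over $\mathbb C$ are described by Dan-Cohen, Penkov and Serganova \cite{DPS}, and by Sam and Snowden \cite{SS} in terms of Brauer categories. The closest integral result concerns the source category of finite sets and injections: Patzt and Wiltshire-Gordon \cite{PW} identify tails of FI-modules of degree at most $n$ with modules over a subring of $\Mat_{n+1}(\Z[\Sigma_n])$. We know of no such description for $\Hh(\A)$, even for $\mathbf S(\ab)$.

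Our main result is the hermitian analogue of the second classical description. Say that $\A$ is \emph{generated by $c$} if each of its objects is a retract of a power of $c\oplus Dc$, where $D$ is the duality. This covers hermitian, quadratic and symplectic modules, as well as split monomorphisms, over any ring. Let $V_N$ be the sum of $N$ copies of the hyperbolic object $H(c)$, and let $s$ be the section functor.

\begin{thi}\label{t1}
Suppose that $\A$ is generated by $c$, and let $N\geq n\geq0$. For every Grothendieck category $\B$, the functor $X\mapsto(sX)(V_N)$ is an equivalence from $\Pol_n(\Hh(\A),\B)$ to the category of objects of $\B$ with an action of the ring $\Sc_{n,N}$ of Definition~\ref{def-S}. The bound $N\geq n$ cannot be lowered for $\mathbf S(\ab)$.
\end{thi}

There is no hypothesis on the characteristic, on the stable rank, or of finiteness. For $\mathbf S(\ab)$ the ring is a free abelian group of finite rank. It consists of the elements $\sum c_{u,v}[u,v]$ of the Passi ring $\Z[\Mat_N(\Z)^{op}\times\Mat_N(\Z)]/\mathfrak a^{n+1}$ such that
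\begin{equation}\label{eq-Sab}
\sum c_{u,v}\,P(u,v)\,(uv-1)=0\quad\text{for every rational polynomial $P$ of degree $\leq n-2$.}
\end{equation}
In the presence of torsion our formula is less direct: $\Sc_{n,N}$ is then a coequalizer of two rings of a similar kind.

When $\A$ has no generator, a single ring is not enough in general.

\begin{thi}\label{t2}
For every $\A$, the category $\Pol_n(\Hh(\A),\B)$ is the $2$-limit of the categories of $\Sc_{n,n}$-modules in $\B$ attached to the subcategories of $\A$ generated by one object. For a suitable $\A$, the category $\Pol_2(\Hh(\A),\Ab)$ is not equivalent to the category of modules over any small preadditive category.
\end{thi}

As an application we find the exact range of validity of~\eqref{eq-dv}. The setting of \cite{DV} allows two kinds of forms, given by parameters $\Lambda_{\min}\subset\Lambda_{\max}$ recalled in \S\,\ref{s-herm}. They agree if $2$ is invertible, and for $\mathbf S(\ab)$.

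\begin{thi}\label{t3}
Let $\A$ be nonzero and $k\geq1$. The functor
$$\Pol_n(\A,\B)/\Pol_{n-k}(\A,\B)\to\Pol_n(\Hh(\A),\B)/\Pol_{n-k}(\Hh(\A),\B)$$
is an equivalence for all $n$ and $\B$ if and only if either $k=1$, or $k=2$ and $\Lambda=\Lambda_{\min}$.
\end{thi}

The proof of Theorem~\ref{t1} has two parts. The first shows that evaluation at $V_N$ is exact for $N\geq n-1$ and faithful for $N\geq n$. It takes~\eqref{eq-dv} as an input. Its main tool is a complex of contractions, a multilinear version over an arbitrary ring of the Littlewood complexes of \cite{SSW}.

The second part computes the endomorphism ring of this evaluation functor. Here one must extend polynomial functions from the quadric of isometries to the ambient group of matrices without raising their degree. Kazhdan and Ziegler \cite{KZ} prove extension theorems of this type over fields, under restrictions on the characteristic. Our argument combines an integral form of the decomposition into harmonic polynomials with an inclusion--exclusion over isotropic directions. The latter idea comes from Scorichenko \cite{Sco}, in the hermitian form given to it by Djament \cite{D1,D3}.

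Section~\ref{sec1} characterizes polynomial objects by linear identities. Sections~\ref{sec2} and~\ref{sec3} carry out the two parts just described, and Section~\ref{sec4} proves the three theorems.

\paragraph*{Notation used throughout}
We write $\Hh$ for $\Hh(\A)$, and $\B$ always denotes a Grothendieck category. Unlabelled tensor products are over $\Z$. The basis element of a group ring attached to $z$ is $[z]$. For a family $(h_i)$ in an abelian group, $h_I$ means $\sum_{i\in I}h_i$.

\section{Polynomial objects and orthogonal cubes}\label{sec1}

\subsection{Hermitian objects}\label{s-herm}

Fix $\A$, its duality $D$ and a sign $\varepsilon$. Put $\Bl(A,A')=\A(A,DA')$. Let $b\mapsto b^\dagger$ be $\varepsilon$ times the adjunction isomorphism $\Bl(A,A')\to\Bl(A',A)$, and write $b(f,g)=D(g)\,b\,f$. Let $\Lambda$ be one of the functors
$$\Lambda_{\min}(A)=\{b-b^\dagger\}\subset\Lambda_{\max}(A)=\{b\mid b+b^\dagger=0\}\subset\Bl(A,A).$$
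A \emph{form} on $A$ is an element $\bar b$ of $T(A)=\Bl(A,A)/\Lambda(A)$. The two choices give the functors $SD^2_\varepsilon$ and $\bar SD^2_\varepsilon$ of \cite[\S\,6.2]{DV}.

The objects of $\Hh$ are the pairs $(B,\bar b)$ with $b+b^\dagger$ invertible. Its morphisms, called \emph{isometries}, are the maps preserving the forms. The orthogonal sum is written $\oplus$, and $\iota$ stands for any canonical inclusion $B\to B\oplus W$. For maps $f,g$ of $\A$ into $(B,\bar b)$, put $q(f)=\overline{b(f,f)}$ and $\langle f,g\rangle=(b+b^\dagger)(f,g)$. Then $\langle g,f\rangle=\langle f,g\rangle^\dagger$ and
$$q(f+g)=q(f)+q(g)+\overline{\langle f,g\rangle}.$$
We call $f,g$ \emph{orthogonal} if $\langle f,g\rangle=0$, and $f$ \emph{isotropic} if $q(f)=0$. A form on a direct sum is determined by its restrictions to the summands and by their pairings.

The hyperbolic object $H(C)=C\oplus DC$ has two totally isotropic summands. Let $\uu$ be the inclusion of the first. For $b\in\Bl(C,A)$, let $\vv(b):A\to H(C)$ be the map through the second such that $\langle\uu,\vv(b)\rangle=b$; it is additive in $b$. When $A=C$, the map $\uu+\vv(b)$ is a split monomorphism inducing the form $\bar b$.

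A hyperbolic summand of the target is called a \emph{plane}. It is \emph{fresh} if the maps under consideration have zero component in it. If $b=\langle h,h'\rangle$, then in a fresh plane
\begin{equation}\label{eq-rew}
h\otimes h'=\uu\otimes\vv(b)+(h+\uu)\otimes(h'-\vv(b))+h\otimes\vv(b)-\uu\otimes h',
\end{equation}
and each of the last three terms is a product of two orthogonal maps.

We use two stable forms of Witt's theorem.
\begin{itemize}
\item[(W1)] For each isometry $g:B\to B'$ there is an isometry $g':B'\to B\oplus W$ with $g'g=\iota$.
\item[(W2)] If $B,B'\in\Hh$ and two split monomorphisms $f:C\to B$, $f':C\to B'$ of $\A$ induce the same form on $C$, then $gf=g'f'$ for some isometries $g,g'$ with a common target.
\end{itemize}
The first is hypothesis 4 of \cite[Prop.~6.6]{DV}, verified for $\Hh$ in \cite[Prop.~6.17]{DV}. For the second, \cite[Lemma~6.16(1)]{DV} and (W1) show that $f$ and $f'$ can each be composed with an isometry so as to become $C\to H(C)\to H(C)\oplus W$, with the same first arrow.

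\subsection{Closed functors}

For $x\in\Hh$, recall that $\tau_xF=F(x\oplus-)$, and that $\kappa_xF$ and $\delta_xF$ are the kernel and cokernel of $F\to\tau_xF$. A functor is \emph{stably null} if it is the sum of its subfunctors $\kappa_xF$. Let $\pi$ be the projection onto the quotient $\st(\Hh,\B)$ of the functor category by these functors, and $s$ its right adjoint. The category $\Pol_n(\Hh,\B)$ consists of the objects of the quotient killed by all composites $\delta_{x_0}\cdots\delta_{x_n}$.

A functor is \emph{closed} if $F\to s\pi F$ is invertible. By (W1), a closed functor sends every isometry to a monomorphism. If $\A$ is generated by $c$, every hermitian object maps to some $V_N$. In that case (W1) shows that $F:\Hh\to\Ab$ is stably null if and only if
$$F(V_\infty):=\operatorname{colim}_NF(V_N)=0.$$

For $G:\A\to\B$, write $G|$ for its composite with the forgetful functor, and $\rho G=\pi(G|)$. We take the following from \cite{DV}.
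\begin{itemize}
\item[(P1)] On $\st(\Hh,\B)$, the functors $\tau_x$ and $\delta_x$ are exact and $\mathrm{Id}\to\tau_x$ is monic. The functor $s$ commutes with $\tau_x$. The subcategory $\Pol_n$ is thick and stable under limits and colimits (Props.~1.19, 1.20 and 1.25).
\item[(P2)] The map $\Ext^*(F,G|)\to\Ext^*(\pi F,\rho G)$ is bijective for every $F$. In particular $G|$ is closed (Lemma~1.17).
\item[(P3)] On polynomial objects, $\rho$ preserves the exact degree and has a left adjoint $\alpha$ which does not raise the degree. The unit $X\to\rho\alpha X$ commutes with the $\delta_x$. If $X$ has degree $\leq n$, its kernel and cokernel have degree $\leq n-1$ (Theorem~3.8 with its proof, and Prop.~6.17).
\end{itemize}

Let $\partial_x:\tau_x\to\tau_{x\oplus x}$ be the difference of the maps induced by the two inclusions of $x$.

\begin{lm}\label{lm-closed}
The sequence $0\to X\to\tau_xX\xrightarrow{\partial_x}\tau_{x\oplus x}X$ is exact for $X\in\st(\Hh,\B)$. A functor $F$ is closed if and only if $0\to F\to\tau_xF\to\tau_{x\oplus x}F$ is exact for all $x$.
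\end{lm}

\begin{proof}
The map $\partial_x$ induces $\delta_xX\to\tau_x\tau_xX$. Its composite with the projection to $\tau_x\delta_xX$ is, up to sign, the canonical monomorphism. This proves the first assertion, and applying $s$ gives the sequence for closed functors.

Conversely, if the sequences for $F$ are exact, then $\kappa_xF=0$ and $\kappa_x\delta_xF=0$ for all $x$. So $F$ embeds in $s\pi F$, with a stably null cokernel $C$. By \cite[Prop.~1.20(1)(c)]{DV} we have $\kappa_xC\simeq\kappa_x\delta_xF=0$, whence $C=0$.
\end{proof}

Thus closed functors are stable under limits and direct sums, and under restriction along monoidal functors. A variant of this criterion appears in \cite[\S\,1]{D2}.

\subsection{Orthogonal cubes}

\begin{defi}
Let $A,B\in\Hh$. Let $f,h_1,\dots,h_d\in\A(A,B)$ be such that the $h_i$ are pairwise orthogonal and all the $f+h_I$ are isometries. The element
$$[f]\prod_i([h_i]-1)=\sum_I(-1)^{d-|I|}[f+h_I]$$
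of $\Z[\Hh(A,B)]$ is called an \emph{orthogonal $d$-cube}, with \emph{edges} $h_i$. The product is taken in the group ring of $(\A(A,B),+)$.
\end{defi}

Cubes are stable under composition with isometries on both sides, and a $(d+1)$-cube is a difference of two $d$-cubes. Functors to $\B$ are extended linearly to $\Z[\Hh]$.

\begin{pr}\label{pr-cubes}
If $F:\Hh\to\B$ kills the orthogonal $(n+1)$-cubes, then $\pi F$ has degree $\leq n$. The converse holds if $F$ is closed.
\end{pr}

\begin{proof}
By Lemma~\ref{lm-closed} and (P1), $\delta_{x_0}\cdots\delta_{x_n}\pi F$ is the image of $\partial_{x_0}\cdots\partial_{x_n}$. This map is induced by orthogonal $(n+1)$-cubes, which gives the first assertion.

Now let $F$ be closed with $\pi F$ of degree $\leq n$. Consider a cube given by $f,h_0,\dots,h_n:A\to B$. We may compose it with any isometry. Adjoin one fresh plane $H(A)$ for each $i$ and write
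$$[h_i]-1=([h_i+\uu_i]-1)-[h_i]([\uu_i]-1).$$
The cube becomes a signed sum of orthogonal cubes whose base point lies in $B$, and whose $i$-th edge has component $\uu_i$ in the $i$-th plane and $0$ in the other planes. So we may assume that $(f,h_0,\dots,h_n):A^{n+2}\to B$ is a split monomorphism.

For each $i$, choose $B_i\in\Hh$ and a split monomorphism $(f_i,h_i'):A^2\to B_i$ with
$$q(f_i)=0,\qquad q(h_i')=q(h_i),\qquad\langle f_i,h_i'\rangle=\langle f,h_i\rangle.$$
Put $f'=1_A+\sum f_i:A\to A\oplus\bigoplus B_i$. Then $(f',h_0',\dots,h_n')$ is a split monomorphism inducing the same form as $(f,h_0,\dots,h_n)$. By (W2), we may replace our cube by this one.

The split monomorphisms $f_i$ and $f_i+h_i'$ are both isotropic. By (W2) again, there are isometries $g_i,g_i':B_i\to B_i'$ with $g_if_i=g_i'(f_i+h_i')$. After composition with $1_A\oplus\bigoplus g_i'$, the cube equals $\Phi\circ f'$, where
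$$\Phi=\sum_I(-1)^{n+1-|I|}\Big[1_A\oplus\bigoplus_{i\in I}g_i\oplus\bigoplus_{i\notin I}g_i'\Big].$$
With $A$ replaced by a variable object, $F(\Phi)$ is a natural transformation between two translates of $F$. It factors through $\delta_{B_0}\cdots\delta_{B_n}F$, which is stably null, and its target is closed. Hence it is zero.
\end{proof}

\begin{cor}\label{cor-closed}
The functor $s$ identifies $\Pol_n(\Hh,\B)$ with the category of closed functors which kill the orthogonal $(n+1)$-cubes.
\end{cor}

For a given $n$, let $Q_A$ be the quotient of $\Z[\Hh(A,-)]$ by the orthogonal $(n+1)$-cubes, and put $\widehat Q_A=s\pi Q_A$. Then $\pi Q_A$ lies in $\Pol_n(\Hh,\Ab)$, and for $X$ in this category
\begin{equation}\label{eq-yon}
\Hom(\pi Q_A,X)=(sX)(A).
\end{equation}
In particular, $\widehat Q_A(B)$ is the group of morphisms $A\to B$ of a preadditive category, which receives $\Hh$ and acts on $sX$.

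\section{Evaluation in rank $n$}\label{sec2}

In this section $\A$ is generated by $c$, and $\B=\Ab$. We put $V_{-1}=0$.

\subsection{The complex of contractions}

Let $a_1,\dots,a_n$ be a sequence of copies of $c$ followed by copies of $Dc$. A \emph{matching} is a set of disjoint pairs $\{j<k\}$ in $\{1,\dots,n\}$. Put
$$C^p(B)=\bigoplus_{|\mu|=p}\ \bigotimes_{\{j<k\}\in\mu}\Bl(a_j,a_k)\otimes\bigotimes_{l\text{ unmatched}}\A(a_l,B),$$
where $\mu$ runs over matchings. The differential is the sum of the contractions $h_j\otimes h_k\mapsto\langle h_j,h_k\rangle$ of two unmatched positions, with the signs of the exterior algebra on the set of pairs. This is a complex of functors on $\Hh$. Each $C^p$ comes from a functor on $\A$ of degree $\leq n-2p$. Let $\Delta=\ker(C^0\to C^1)$.

\begin{lm}\label{lm-kos}
If $B=V_{n-1}\oplus B'$, then $H^p(C^\bullet(B))=0$ for $p>0$.
\end{lm}

\begin{proof}
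Label the summands $c$ and $Dc$ of the $i$-th copy of $H(c)$ by letters $i^+$ and $i^-$, for $1\leq i<n$, and label $B'$ by the letter $0$. Then $C^\bullet(B)$ is a direct sum indexed by a matching together with a letter at each unmatched position.

At position $j$, give the letters $i^+$, $i^-$, $0$ the weights $-2ij-i^2$, $2ij$, $0$. Give a pair $\{j<k\}$ the weight $(k-j)^2$. A contraction of positions $j<k$ can be nonzero only on the letters $(i^+,i^-)$, $(i^-,i^+)$ or $(0,0)$. Their total weights are
$$(k-j)^2-(k-j-i)^2,\qquad-2i(k-j)-i^2,\qquad0.$$
So the differential does not decrease the weight. It preserves the weight only when it contracts $(k-j)^+$ at $j$ with $(k-j)^-$ at $k$.

It suffices to treat the associated graded complex. Attach a word of length $n$ to each summand by writing $(k-j)^+$ and $(k-j)^-$ at the ends of each matched pair $\{j<k\}$. The graded differential preserves this word. Call $\{j<k\}$ \emph{active} in a word if it carries these two letters. Active pairs are disjoint, because a letter and its position determine the partner.

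The subcomplex belonging to a word is therefore the tensor product of the groups at the inactive positions and of the two-term complexes
$$\A(a_j,c)\otimes\A(a_k,Dc)\to\Bl(a_j,a_k)$$
of the active pairs. By the ordering of the $a_l$, we have $a_j=c$ or $a_k=Dc$. In either case this map has an additive section, obtained by putting an identity in one factor. So each two-term complex is homotopy equivalent to a group in degree $0$, and so is the tensor product.
\end{proof}

Let $\omega\in\Delta(V_n)$ be the tensor product of the inclusions of the $a_j$, the $j$-th one going into the $j$-th copy of $H(c)$.

\begin{lm}\label{lm-gen}
The quotient of $\Delta$ by the subfunctor generated by $\omega$ is stably null. The object $\pi\Delta$ has no nonzero quotient of degree $<n$.
\end{lm}

\begin{proof}
We adjoin fresh planes whenever needed. The \emph{graph} of a tuple $(h_1,\dots,h_n)$ is the set of its non-orthogonal pairs. Let $\Delta_a\subset C^0$ be spanned by the tensors of the tuples whose graph is a matching with at most $a$ edges.

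Apply~\eqref{eq-rew} to an edge which meets another edge. Each of the four resulting graphs has fewer non-isolated edges. By induction, every element of $C^0(B)$ falls into some $\Delta_a$.

Now let $\xi\in\Delta\cap\Delta_a$ with $a>0$. Choose one fresh plane $H(a_j)$ for each pair $\{j<k\}$. For a matching $\mu$, let $c_\mu$ be the contraction along $\mu$. Let $\sigma_\mu$ be the linear map replacing each factor $b\in\Bl(a_j,a_k)$ by $\uu\otimes\vv(b)$ in the corresponding plane. Then
$$\xi\equiv\sum_{|\mu|=a}\sigma_\mu c_\mu(\xi)\pmod{\Delta_{a-1}}.$$
Indeed, this holds by~\eqref{eq-rew} for each tuple occurring in $\xi$. The right-hand side vanishes since $\xi\in\Delta$. Hence every element of $\Delta$ falls into $\Delta_0$.

Consider an orthogonal tuple. Using two fresh planes for each $j$, and $\bar b=-q(h_j)$, write
$$h_j=(h_j+\uu+\vv(b))-\uu-(\vv(b)+\uu')+\uu'.$$
This reduces us to tuples which define a split monomorphism on $\bigoplus a_j$ inducing the zero form. By (W2), such a tuple and $\omega$ have a common image. With (W1), this proves the first assertion.

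Let $\omega'$ be the second copy of $\omega$ in $\Delta(V_n\oplus V_n)$. The $j$-th summands of the two copies of $V_n$ form an object $H(a_j\oplus a_j)$. On it, an elementary automorphism of $a_j\oplus a_j$ induces an isometry $g_j$ sending the second inclusion of $a_j$ to the sum of the two inclusions. Then $\iota\omega=(g_1-1)\cdots(g_n-1)\omega'$, and the operator on the right is an orthogonal $n$-cube. By Proposition~\ref{pr-cubes}, a morphism $\Delta\to sX$ with $X$ of degree $<n$ kills $\omega$. It is therefore zero.
\end{proof}

\subsection{Exactness and faithfulness}

\begin{thm}\label{th-exact}
Let $X\in\Pol_n(\Hh,\Ab)$.
\begin{enumerate}
\item If $B=V_{n-1}\oplus B'$, then $(\mathbf R^is)(X)(B)=0$ for $i>0$. In particular, $X\mapsto(sX)(B)$ is exact on $\Pol_n(\Hh,\Ab)$.
\item If $(sX)(V_n)=0$, then $X=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We argue by induction on $n$, the category $\Pol_{-1}$ being zero. Put $G=\alpha X$. Its cross effect $cr_nG$ is additive in each variable. So an element $v\in cr_nG(a_1,\dots,a_n)$ defines a morphism
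$$\bigotimes_j\A(a_j,-)\to G,\qquad h_1\otimes\dots\otimes h_n\mapsto G\big((h_1,\dots,h_n)\big)v,$$
whose image contains $v$. Take the direct sum over all $v$ and all sequences $(a_j)$ as above. The cokernel has zero $n$-th cross effect, since $c$ generates $\A$.

In the rest of this proof, $C^\bullet$ and $\Delta$ denote the corresponding direct sums. As $C^0/\Delta$ embeds in $C^1$, the cokernel of $\pi\Delta\to\rho G$ has degree $<n$. Form the fibre product $Y=X\times_{\rho G}\pi\Delta$. By (P3), the kernel and cokernel of $Y\to\pi\Delta$ have degree $<n$, and the cokernel is then zero by Lemma~\ref{lm-gen}. We obtain
\begin{equation}\label{eq-Y}
\pi\Delta\twoheadleftarrow Y\to X,
\end{equation}
where the kernel of the left arrow and the cokernel of the right arrow have degree $<n$.

\smallskip\noindent(1) Put $h^i(X)=(\mathbf R^is)(X)(B)=\Ext^i(\pi\Z[\Hh(B,-)],X)$. For $i>0$, this vanishes on objects of the form $\rho G$ by (P2), and on $\Pol_{n-1}$ by induction. The long exact sequences attached to the kernel and cokernel of $X\to\rho G$ give $h^i(X)=0$ for $i\geq2$. Hence $h^1$ is right exact on $\Pol_n$.

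By Lemma~\ref{lm-kos}, $\pi C^\bullet$ is a resolution of $\pi\Delta$. Its terms are acyclic by (P2), so $h^1(\pi\Delta)=H^1(C^\bullet(B))=0$. Now~\eqref{eq-Y} gives $h^1(Y)=0$, and then $h^1(X)=0$.

\smallskip\noindent(2) Let $Y'$ be the kernel of $Y\to X$. The hypothesis gives $(sY')(V_n)=(sY)(V_n)$, and this group maps onto $\Delta(V_n)$ by (1). By Lemma~\ref{lm-gen}, the morphism $Y'\to\pi\Delta$ is an epimorphism. So $Y/Y'$ has degree $<n$, and so does $X$. Since $(sX)(V_{n-1})$ embeds in $(sX)(V_n)=0$, the induction hypothesis applies.
\end{proof}

\begin{ex}\label{ex-sharp}
Both bounds are attained on $\mathbf S(\ab)=\Hh(\ab^{op}\times\ab)$, where $c=(0,\Z)$ and $V_N=\Z^N$. The nonzero closed functor $W\mapsto\bigwedge^nW$ vanishes in ranks $<n$. For $n\geq2$, the contraction $\bigwedge^{n-1}W\otimes W^\vee\to\bigwedge^{n-2}W$ is onto in ranks $\geq n-1$, but not in rank $n-2$.
\end{ex}

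\begin{rem}
By (1), $\delta_x\tau_{V_{n-1}}sX\simeq\tau_{V_{n-1}}s\delta_xX$. By induction, $\tau_{V_{n-1}}sX$ is therefore strongly polynomial of degree $\leq n$. For hermitian sources, this makes explicit the translation obtained in \cite{D2} and recalled in \cite[Remark~1.29]{DV}.
\end{rem}

\section{The rings $\Sc_{n,N}$}\label{sec3}

We continue to assume that $\A$ is generated by $c$.

\subsection{Weighted groups}

A \emph{weighted group} is an abelian group $E=E_1$ with a subgroup $E_2$; we set $E_w=0$ for $w>2$. Let $\Fil^m\subset\Z[E]$ be the ideal generated by the products $\prod([z_i]-1)$ with $z_i\in E_{w_i}$ and $\sum w_i\geq m$. Put
$$P_n(E)=\Z[E]/\Fil^{n+1}.$$
For $E_2=0$ this is Passi's construction \cite{Pas}.

We need a standard identity from the theory of polynomial maps. For a family $(z_I)$ in $E$ indexed by the subsets of $\{1,\dots,k\}$, put $D_Sz=\sum_{I\subset S}(-1)^{|S|-|I|}z_I$. Then $[z_I]=[z_\emptyset]\prod_{\emptyset\neq S\subset I}[D_Sz]$. Expanding and applying M\"obius inversion gives
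\begin{equation}\label{eq-cover}
\sum_I(-1)^{k-|I|}[z_I]=[z_\emptyset]\sum_{\mathcal U}\prod_{S\in\mathcal U}([D_Sz]-1),
\end{equation}
where $\mathcal U$ runs over the sets of nonempty subsets covering $\{1,\dots,k\}$.

Call a map $E\to E'$ \emph{admissible} if its iterated differences along elements of $E_{w_1},\dots,E_{w_k}$ take values in $E'_{w_1+\dots+w_k}$. By~\eqref{eq-cover}, the linearization of an admissible map preserves the filtrations. The map induced on the graded groups is given by the terms in which $\mathcal U$ is a partition.

\subsection{Definition and example}

A \emph{hyperbolic ring} is a ring with an anti-involution $*$ and an idempotent $e$ such that $e+e^*=1$. The ring $R=\A(H(c),H(c))$ is one: $*$ is adjunction for $\langle\,,\rangle$, and $e$ is the projection onto $c$. We have $\A(V_M,V_N)=\Mat_{N,M}(R)$, and $a\mapsto\langle1,a\rangle$ identifies $\Mat_M(R)$ with $\Bl(V_M,V_M)$. In these terms $\dagger$ is the conjugate transpose $*$, and
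$$\langle f,g\rangle=f^*g,\qquad q(f)=\overline{f^*ef}.$$

Conversely, a hyperbolic ring $R'$ defines an additive category $\A'$ of finite sums of the modules $eR'$ and $e^*R'$, with duality given by $*$. It is generated by $eR'$. Let $\Hh'$ be its hermitian category for $\varepsilon=1$ and $\Lambda_{\min}$. A morphism $p:R'\to R$ of hyperbolic rings induces a monoidal functor $p:\Hh'\to\Hh$ with $pV_N=V_N$.

Call $R'$ \emph{regular} if the abelian groups $R'$ and $R'/\{a-a^*\}$ are torsion-free. The free hyperbolic ring on a set is regular. Indeed, it is the path ring of a quiver with vertices $e,e^*$ on which $*$ fixes no vertex and no arrow. Looking at the middle of a path shows that $*$ permutes the basis of paths freely.

A \emph{cover} is a surjection $p:R'\to R$ of hyperbolic rings with $R'$ regular. Given a cover and $M\geq0$, put
$$L=\Mat_M(R')/\{a-a^*\},\qquad K=\ker\big(L\to T(V_M)\big),$$
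and let $K_2\subset K$ be the image of $\Mat_M(\ker p)$. The group $L$ is torsion-free. Define the weighted groups
$$E(M,N)=\Mat_{N,M}(R')\times K\ \supset\ K_2,\qquad E^+(M,N)=L\times E(M,N)\ \supset\ L\times K_2,$$
and the map
$$\phi:E(M,N)\to L,\qquad\phi(f,\lambda)=\overline{f^*ef-e}+\lambda.$$
Its zero set $Z$ is in bijection, by $(f,\lambda)\mapsto f$, with the set of matrices $f$ such that $pf$ is an isometry.

The $E^+(M,N)$ are the morphism sets of a category, with composition
$$(t,g,\mu)\circ(t',f,\lambda)=(t'+f^*tf,\ gf,\ \lambda+f^*\mu f).$$
The $E(M,N)$ form the subcategory where $t=0$. Composition is admissible in each variable. The only point to check is that the second difference $\overline{f_1^*(\mu+\mu^*)f_2}$ of $f\mapsto f^*\mu f$ lies in $K_2$. This holds because $p(\mu+\mu^*)=0$.

The maps $j_0(z)=(0,z)$ and $j_1(z)=(\phi(z),z)$ are admissible functors $E\to E^+$. Therefore the groups
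$$\K^{R'}(M,N)=\ker\big(j_1-j_0:P_nE(M,N)\to P_nE^+(M,N)\big)$$
form a preadditive category. They contain the classes of the points of $Z$.

A \emph{presentation} of $R$ consists of covers $R_0$ and $R_1$, and of two morphisms $d_0,d_1:R_1\to R_0$ over $R$ with a common section, such that $R_1\to R_0\times_RR_0$ is onto. Presentations exist: take the free hyperbolic rings on the sets $R$ and $R_0\times_RR_0$. If $R$ is regular, one may take $R_0=R_1=R$.

\begin{defi}\label{def-S}
Choose a presentation of $R$. We put
$$\Sc_n(M,N)=\operatorname{coker}\big(d_0-d_1:\K^{R_1}(M,N)\to\K^{R_0}(M,N)\big),\qquad\Sc_{n,N}=\Sc_n(N,N).$$
\end{defi}

Because of the common section, the image of $d_0-d_1$ is an ideal. So $\Sc_n$ is a preadditive category and $\Sc_{n,N}$ is a ring. For $N\geq n-1$ it does not depend on the presentation, by Proposition~\ref{pr-ring} below.

\begin{ex}\label{ex-reg}
If $R$ is regular and $\Lambda=\Lambda_{\min}$, then $K=0$ for the trivial presentation, and $\Sc_{n,N}$ is a subring of $\Z[\Mat_N(R)]/\mathfrak a^{n+1}$. This applies to split monomorphisms over any torsion-free ring, to integral quadratic forms, and to hermitian forms over any $\mathbb Q$-algebra.

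For $\mathbf S(\ab)$ we have $R=\Z\times\Z$, $L=\Mat_N(\Z)$ and $\phi(u,v)=uv-1$. The group $P_nE^+$ is free. Its rational dual is the space of polynomials $\Psi(t,u,v)$ of degree $\leq n$, the entries of $t$ having degree $2$. The differences $\Psi(uv-1,u,v)-\Psi(0,u,v)$ span the products of an entry of $uv-1$ with a polynomial of degree $\leq n-2$. This gives~\eqref{eq-Sab}. For instance, $\Sc_{2,2}$ has rank $\binom{10}{2}-4=41$.
\end{ex}

\subsection{Computation in infinite rank}

Fix a cover $p:R'\to R$ and the object $A=V_M$, with its form $x$. In this subsection $E$, $Z$ and $\K$ denote the colimits as $N\to\infty$. Planes are copies of $H(A)\simeq V_{2M}$ made of summands of $V_\infty$, so that fresh planes always exist. We extend $q$ and $\langle\,,\rangle$ to $E$ by $q(f,\lambda)=q(f)+\lambda$ and $\langle(f,\lambda),(g,\mu)\rangle=\langle f,g\rangle$. Thus $\phi=q-x$.

Let $\Gamma$ be the graded ring of the filtered ring $\Z[E]$. It is generated by the classes of $[h]-1$ in degree $1$, for $h\in E$, and of $[\lambda]-1$ in degree $2$, for $\lambda\in K_2$. We write these classes $h$ and $\underline\lambda$; both are additive.

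The graded ring of $\Z[E^+]=\Z[L]\otimes\Z[E]$ is $\Sym(L)\otimes\Gamma$, with $L$ in degree $2$. For $L$ free of finite rank this follows from the monomial bases of the quotients of $\Z[L]$ by the powers of its augmentation ideal. A torsion-free group is a filtered union of such groups.

So $j_1$ induces an additive map $\gamma:\Gamma\to\Sym(L)\otimes\Gamma$. By~\eqref{eq-cover},
\begin{equation}\label{eq-gamma}
\gamma\Big(\prod_ih_i\prod_l\underline{\lambda_l}\Big)=\Big(\sum_\mu\prod_{\{i<k\}\in\mu}\overline{\langle h_i,h_k\rangle}\otimes\prod_{i\text{ unmatched}}h_i\Big)\prod_l(\lambda_l\otimes1+1\otimes\underline{\lambda_l}),
\end{equation}
where $\mu$ runs over the matchings of the indices $i$.

\begin{lm}\label{lm-graded}
Let $g\in\Gamma$ have degree $m$ and satisfy $\gamma(g)=1\otimes g$. Then $g$ is the class of an element of $\Z[Z]\cap\Fil^m$ whose image in $\Z[\Hh(A,V_\infty)]$ is a combination of orthogonal $m$-cubes.
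\end{lm}

\begin{proof}
For a plane $\Pi$ and $b\in\Mat_M(R')$, put $\sigma_\Pi(b)=\uu_\Pi\cdot\vv_\Pi(b)\in\Gamma$. Consider the products of factors of the following three types:
\begin{enumerate}
\item[(i)] $h$, for $h\in E$;
\item[(ii)] $\sigma_\Pi(b)-\underline{\bar b}$, for $b\in\Mat_M(\ker p)$;
\item[(iii)] $\sigma_\Pi(b)$, for arbitrary $b$.
\end{enumerate}
We require the factors of type (i) to be pairwise orthogonal, and the planes to be disjoint and fresh for these factors. Let $\Gamma_a$ be spanned by the products having at most $a$ factors of type (iii).

\smallskip\noindent\emph{The $\Gamma_a$ exhaust $\Gamma$.} In a monomial, write each generator $\underline{\bar b}$ as the difference of a factor of type (iii) and one of type (ii), in a fresh plane. Then apply~\eqref{eq-rew} to a non-orthogonal pair of generators of degree one. Each resulting term has fewer such pairs outside the factors $\sigma_\Pi$, so this process ends.

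\smallskip\noindent\emph{The element $g$ lies in $\Gamma_0$.} Apply~\eqref{eq-rew} to the pairs $(\uu_\Pi,\vv_\Pi(b))$ and $(\vv_\Pi(b),\uu_\Pi)$, with a fresh plane $\Pi'$. This shows that, modulo $\Gamma_{a-1}$, a factor $\sigma_\Pi(b)$ of a product in $\Gamma_a$ can be replaced by $\sigma_{\Pi'}(b)$ or by $\sigma_{\Pi'}(b^*)$. For $y\in\Gamma_0$ and fresh planes $\Pi_i$, the class of $\sigma_{\Pi_1}(b_1)\cdots\sigma_{\Pi_a}(b_a)\,y$ is therefore independent of the planes. It is symmetric and multiadditive in the $\bar b_i\in L$. We obtain a surjection
$$\Sym^a(L)\otimes\Gamma_0\to\Gamma_a/\Gamma_{a-1}.$$

By~\eqref{eq-gamma}, $\gamma$ is multiplicative on the factors of our products. It sends a factor $y$ of type (i) or (ii) to $1\otimes y$, and $\sigma_\Pi(b)$ to $\bar b\otimes1+1\otimes\sigma_\Pi(b)$. Hence the component of $\gamma$ in $\Sym^a(L)\otimes\Gamma$ vanishes on $\Gamma_{a-1}$. Its composite with the above surjection is the canonical map $\Sym^a(L)\otimes\Gamma_0\to\Sym^a(L)\otimes\Gamma$. This map is injective, because $\Sym^a(L)$ is torsion-free. So if $g\in\Gamma_a$ with $a>0$, then $g\in\Gamma_{a-1}$.

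\smallskip\noindent\emph{Products in $\Gamma_0$ have the required lifts.} For a factor $h$ of type (i), choose a fresh plane and $b$ with $\bar b=-q(h)$. The element
$$\big([h+\uu+\vv(b)]-[\uu]\big)-\big([\vv(b)]-[0]\big)$$
of $\Fil^1$ has class $h$. For a factor of type (ii), the element
$$[(\uu+\vv(b),-\bar b)]-[\uu]-[\vv(b)]+[0]$$
of $\Fil^2$ has class $\sigma_\Pi(b)-\underline{\bar b}$. All the points written here are zeros of $q$, and points belonging to different factors are orthogonal. Multiply these elements together, and by $[z]$ for a point $z\in Z$ in a fresh plane. The result lies in $\Z[Z]\cap\Fil^m$ and has the desired class.

If a factor of type (ii) occurs, its image over $R$ is zero, since $pb=0$. Otherwise, expanding the product exhibits the image as a signed sum of orthogonal $m$-cubes.
\end{proof}

\begin{lm}\label{lm-bound}
Every $\xi\in\Z[Z]\cap\Fil^{6n+1}$ has zero image in $Q_A(V_\infty)$.
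\end{lm}

\begin{proof}
The element $\xi$ lies in the $(3n+1)$-st power of the augmentation ideal of a finitely generated subgroup $E'=X\times Y\times K'$ of $E$. Here $K'\subset K$, and $X$, $Y$ consist of maps into the two totally isotropic halves of some $V_N$. On $E'$, the function
$$\phi(f_X+f_Y,\lambda)=\overline{\langle f_X,f_Y\rangle}+\lambda-x$$
is affine in each of the three variables. Its values generate a finitely generated, hence free, subgroup of $L$. Lift this subgroup additively to $\Mat_M(R')$, and apply $-p$ to the lift of $\phi$. We get a map $r:E'\to\Bl(A,A)$ which is affine in each variable, vanishes on $Z\cap E'$, and satisfies $\overline{r(f,\lambda)}=x-q(pf)$ in $T(A)$.

Take $n+1$ fresh planes. For $z=(f,\lambda)\in E'$ and $\emptyset\neq I\subset\{0,\dots,n\}$, the map
$$g_I(z)=pf+\uu_I+\vv_{\min I}(r(z))$$
is an isometry. Put $\psi(z)=\sum_{I\neq\emptyset}(-1)^{|I|+1}[g_I(z)]\in Q_A(V_\infty)$. For $z\in Z$, the orthogonal cube with base $pf$ and edges $\uu_i$ shows that $\psi(z)=[pf]$. So $\psi(\xi)$ is the image of $\xi$.

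Each $g_I$ is affine in each of the three variables, and its increments in any one variable are pairwise orthogonal. Thus the $(n+1)$-fold differences of $\psi$ in one variable are sums of orthogonal cubes, and vanish. So all $(3n+1)$-fold differences of $\psi$ vanish, and $\psi(\xi)=0$.
\end{proof}

\begin{pr}\label{pr-stable}
The map $\Z[Z]\to\K$ is onto, and its kernel has zero image in $Q_A(V_\infty)$.
\end{pr}

\begin{proof}
Let $\xi\in\Fil^m$ represent an element of $\K$, with $m\leq n$. Its class $g$ in degree $m$ satisfies $\gamma(g)=1\otimes g$. By Lemma~\ref{lm-graded}, we can move $\xi$ into $\Fil^{m+1}$ by subtracting an element of $\Z[Z]$. Iterating proves surjectivity.

Now let $\xi\in\Z[Z]\cap\Fil^m$ with $m\geq n+1$. Since $j_0=j_1$ on $Z$, the same lemma applies. It moves $\xi$ into $\Z[Z]\cap\Fil^{m+1}$ without changing its image in $Q_A(V_\infty)$. After finitely many steps Lemma~\ref{lm-bound} applies.
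\end{proof}

\section{Classification of polynomial objects}\label{sec4}

\subsection{The case of a category with a generator}

\begin{pr}\label{pr-ring}
Suppose that $\A$ is generated by $c$. For $N\geq n-1$ there are isomorphisms $\Sc_n(M,N)\simeq\widehat Q_{V_M}(V_N)$. They send the class of a point $(f,\lambda)\in Z$ to that of $pf$, and for $M=N$ they are isomorphisms of rings.
\end{pr}

\begin{proof}
Let $\A_i$ and $\Hh_i$ be the categories attached to $R_i$, let $p:\Hh_0\to\Hh$ be the induced functor, and put $A=V_M$. In the definitions of $E$, $E^+$ and $\phi$, one can replace $\Mat_{N,M}(R_0)$ by $\A_0(A,B)$ for any $B\in\Hh_0$. Isometries act by composition on this factor. The same can be done for $R_1$, by means of the common section. We obtain an exact sequence
\begin{equation}\label{eq-pres}
\K^{R_1}(-)\to\K^{R_0}(-)\to\Sc(-)\to0
\end{equation}
of functors on $\Hh_0$, with $\Sc(V_N)=\Sc_n(M,N)$.

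The functors $P_nE$ and $P_nE^+$ come from functors of degree $\leq n$ on $\A_0$. Indeed, they are quotients of $P_n(\A_i(A,-))$ tensored with a constant group. So the first two terms of~\eqref{eq-pres} are closed and of degree $\leq n$. Theorem~\ref{th-exact}(1), applied to $\Hh_0$, gives
\begin{equation}\label{eq-sat}
\Sc(V_N)\simeq(s\pi\Sc)(V_N)\qquad(N\geq n-1).
\end{equation}

An isometry $A\to pB$ lifts to a point of $Z$ over $R_0$. Two lifts are the images under $d_0$ and $d_1$ of one point of $Z$ over $R_1$. This defines a natural map $\Z[\Hh(A,pB)]\to\Sc(B)$.

This map kills the orthogonal $(n+1)$-cubes. To see this, lift the base and the edges to maps $f,h_i$ over $R_0$, and put $z_I=(f+h_I,\,x-q(f+h_I))\in Z$. Then
$$D_{\{i,k\}}z=(0,-\overline{\langle h_i,h_k\rangle})\in K_2,$$
and $D_Sz=0$ for $|S|\geq3$. By~\eqref{eq-cover}, the alternating sum of the $[z_I]$ lies in $\Fil^{n+1}$. We thus have a natural map $p^*Q_A\to\Sc$.

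On $V_\infty$ this map is onto, by Proposition~\ref{pr-stable} for $R_0$. The same proposition provides a map $\K^{R_0}(V_\infty)\to Q_A(V_\infty)$ sending $[(f,\lambda)]$ to $[pf]$. It coequalizes $d_0$ and $d_1$, since $\K^{R_1}(V_\infty)$ is spanned by points of $Z$. It therefore induces an inverse, and $p^*Q_A\to\Sc$ is invertible in $\st(\Hh_0,\Ab)$.

The map $p^*Q_A\to p^*\widehat Q_A$ is also bijective on $V_\infty$, and its target is closed by Lemma~\ref{lm-closed}. Hence $s\pi\Sc\simeq p^*\widehat Q_A$. Together with~\eqref{eq-sat}, this gives the isomorphisms.

It remains to compare the products, for $V=V_M=V_N$. Let $\xi,\eta\in\Sc_{n,N}$. For $W=V_k$ with $k$ large, $\iota\xi$ and $\iota\eta$ are the classes of elements $\sum c_g[g]$ and $\zeta$ of $\Z[\Hh(V,V\oplus W)]$. Since $\iota g=(g\oplus1_W)\iota$, the image of $\xi\eta$ in $\Sc(V\oplus W\oplus W)$ is the class of $\sum c_g\,(g\oplus1_W)\zeta$. The same formula computes the product of the corresponding elements in $\widehat Q_V$. As this functor sends inclusions to injections, the products agree.
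\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $V=V_N$, and suppose first that $\B=\Ab$. By~\eqref{eq-yon} and Theorem~\ref{th-exact}, $\pi Q_V$ is a projective generator of $\Pol_n(\Hh,\Ab)$. The functor it represents commutes with direct sums, since sums of closed functors are closed. By the Gabriel--Mitchell characterization of module categories \cite{Gab}, evaluation at $V$ is an equivalence onto the category of left modules over $\widehat Q_V(V)$. This ring is $\Sc_{n,N}$ by Proposition~\ref{pr-ring}.

Now let $\B$ be arbitrary. By Lemma~\ref{lm-closed}, a functor $F:\Hh\to\B$ is closed and kills the orthogonal $(n+1)$-cubes if and only if all the functors $\B(U,F(-))$, for $U\in\B$, have these two properties. A functor $\B^{op}\to\Ab$ is representable if and only if it sends colimits in $\B$ to limits. Limits of closed functors are computed pointwise.

Corollary~\ref{cor-closed} therefore identifies $\Pol_n(\Hh,\B)$ with the category of limit-preserving functors $\B^{op}\to\Pol_n(\Hh,\Ab)$. Likewise, $\Sc_{n,N}$-modules in $\B$ are the limit-preserving functors from $\B^{op}$ to ordinary $\Sc_{n,N}$-modules. The first case now gives the equivalence. The bound is optimal by Example~\ref{ex-sharp}.
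\end{proof}

The equivalence is concrete. If $\xi\in\Sc_{n,N}$ and $\iota\xi$ is the class of $\sum c_g[g]$, the action of $\xi$ on $F(V)$, for $F=sX$, is determined by
\begin{equation}\label{eq-action}
F(\iota)\circ\xi=\sum c_gF(g).
\end{equation}
Conversely, a module $Y$ corresponds to the closed functor $B\mapsto\Hom_{\Sc_{n,N}}(\widehat Q_B(V),Y)$.

\subsection{The general case}

For an object $c$ of an arbitrary $\A$, let $\A_c$ be the full subcategory of retracts of powers of $c\oplus Dc$. These subcategories form a filtered family with union $\A$. Let $\Sc(c)$ be the ring $\Sc_{n,n}$ of $\A_c$. For $\A_c\subset\A_{c'}$, restriction of closed functors corresponds under Theorem~\ref{t1} to the functor
$$Y\mapsto\Hom_{\Sc(c')}\big(\widehat Q_{H(c)^n}(H(c')^n),Y\big)$$
from $\Sc(c')$-modules to $\Sc(c)$-modules, where $\widehat Q$ is formed in $\Hh(\A_{c'})$. These are the transition functors meant in Theorem~\ref{t2}.

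\begin{proof}[Proof of Theorem~\ref{t2}]
The category $\Hh$ is the filtered union of its full subcategories $\Hh(\A_c)$. Each condition in Lemma~\ref{lm-closed}, and each cube, involves finitely many objects. By Corollary~\ref{cor-closed}, $\Pol_n(\Hh,\B)$ is therefore the $2$-limit of the categories $\Pol_n(\Hh(\A_c),\B)$. Theorem~\ref{t1} identifies the terms of this limit.

For the second assertion, let $\A$ be the direct sum of countably many copies of $\ab^{op}\times\ab$. Its hermitian objects are the finitely supported sequences $(W_i)$ of objects of $\mathbf S(\ab)$. Each trace $W_i\otimes W_i^\vee\to\Z$ is an epimorphism in $\Pol_2(\Hh,\Ab)$. The product of these maps is computed pointwise on closed functors. Its image lies in the constant subfunctor $\bigoplus_i\Z$ of $\prod_i\Z$, so it is not an epimorphism. In a module category, products of epimorphisms are epimorphisms.
\end{proof}

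\subsection{Comparison with functors on $\A$}

\begin{pr}\label{pr-one}
The functor $\rho:\Pol_1(\A,\B)\to\Pol_1(\Hh,\B)$ is an equivalence for all $\B$ if and only if $\Lambda=\Lambda_{\min}$.
\end{pr}

\begin{proof}
Suppose that $\Lambda=\Lambda_{\min}$. Both categories are $2$-limits over the $\A_c$, so we may assume that $\A$ is generated by $c$. For any cover we have $K=K_2$. Hence $P_1E=P_1E^+=\Z\times\Mat_N(R')$ when $M=N$, and so $\Sc_{1,1}=\Z\times R$.

On the other hand, a functor of degree $\leq1$ on $\A$ is the sum of a constant functor and an additive one. Evaluation at $V_1$ therefore identifies $\Pol_1(\A,\B)$ with the category of $(\Z\times R)$-modules in $\B$. By~\eqref{eq-action}, the two identifications are compatible with $\rho$.

Suppose that $\Lambda\neq\Lambda_{\min}$. Replacing an object by its hyperbolic object, we find $A\in\Hh$ and $b\in\Lambda(A)\setminus\Lambda_{\min}(A)$. The combination
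$$\theta=[1_A+\uu+\vv(b)]-[1_A+\uu]-[1_A+\vv(b)]+[1_A]$$
of isometries $A\to A\oplus H(A)$ is killed by every functor of degree $\leq1$ on $\A$.

Let $B=A\oplus H(A)\oplus W$, for any $W$. Lift the forms of the three summands to classes modulo $\Lambda_{\min}$, taking the hyperbolic lift on $H(A)$. Call $x'$ the lift on $A$, and $q'$ the resulting refinement of $q$ for maps into $B$. The function $g\mapsto q'(g)-x'$ on $\Hh(A,B)$ vanishes on orthogonal $2$-cubes. On $\iota\theta$ it takes the nonzero value $b$ modulo $\Lambda_{\min}(A)$. So, for $n=1$, the functor $\widehat Q_A$ does not kill $\theta$. Thus $\pi Q_A$ is not in the essential image of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The case $k=1$ is~\eqref{eq-dv}. If $k=2$ and $\Lambda\neq\Lambda_{\min}$, Proposition~\ref{pr-one} gives a counterexample with $n=1$.

If $k\geq3$, take $n=2$ and a nonzero object $a$ of $\A$. The contraction $\A(a,-)\otimes\A(Da,-)\to\Bl(a,Da)$ is a nonzero morphism of closed functors on $\Hh$. On $\A$, a functor vanishing at $0$ has no nonzero morphism to a constant functor. So $\rho$ is not full on $\Pol_2$.

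Finally let $k=2$ and $\Lambda=\Lambda_{\min}$. By Proposition~\ref{pr-one}, the unit $X\to\rho\alpha X$ is invertible in degree $\leq1$. If $X$ has degree $\leq n$, apply $n-1$ difference functors and use (P1) and (P3). This shows that the kernel and cokernel of the unit have degree $\leq n-2$.

Since $\rho$ is exact and preserves the exact degree, a morphism is invertible modulo $\Pol_{n-2}$ if and only if its image under $\rho$ is. It follows that $\alpha$ preserves such morphisms, and so descends to the quotient categories. By the triangle identity, the counit is also invertible modulo $\Pol_{n-2}$. Hence $\rho$ and $\alpha$ induce quasi-inverse equivalences.
\end{proof}

\end{document}
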